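\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{lmov}{Theorem (LMOV)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\title[Sharp genus bounds for the LMOV invariants]{Sharp genus bounds for the Labastida-Mari\~no-Ooguri-Vafa invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an effective form of the Labastida-Mari\~no-Ooguri-Vafa theorem: for every link and every color we give an explicit genus above which the integer invariants vanish. For knots we obtain a bound in terms of the crossing number which, in every color, is attained by two-strand torus knots and by no other knot. We also determine the top genus exactly for all torus knots and algebraic knots, and up to a linear error for all alternating knots. The method is a norm on the Hecke algebra which is compatible with planar composition.
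\end{abstract}

\maketitle

\section{Introduction}

Large $N$ duality \cite{GV} identifies Chern-Simons theory on $S^3$ with topological string theory on the resolved conifold. Under this duality the quantum invariants of a link become counts of holomorphic curves with boundary. Labastida, Mari\~no, Ooguri and Vafa \cite{OV,LMV,LM} deduced that the colored HOMFLY polynomials should be governed by integers $N_{\vec B;\,g,Q}$, indexed by a color $\vec B$, a genus $g$ and a charge $Q$. Liu and Peng \cite{LP1,LP2} proved that these numbers are integers, and that only finitely many are nonzero for each color. Liu, Peng and Zhu \cite{LPZ} recently extended this to all framings.

These theorems do not say where the vanishing begins. For closed curves in a Calabi-Yau threefold the corresponding question is the Castelnuovo bound for Gopakumar-Vafa invariants; see \cite{LR} for the quintic. For knots, the dependence of $N_{B;\,g,Q}$ on the genus has been studied in tables and numerical experiments \cite{LMV,MMMS}.

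On the side of knot theory, the answer for a single box is Morton's bound on the degree of the HOMFLY polynomial \cite{Mo}. Van der Veen \cite{V} bounded the degree of the colored invariant when the color is one row or one column, and Zhu \cite{Z} asked for bounds in general colors. The integers $N_{\vec B;\,g,Q}$ involve all colors of a given size at once. Moreover, the leading coefficient in the bound of \cite{V} is twice the true one, already for two-strand torus knots.

In this paper we give an explicit vanishing range for every link and every color, and show that it is sharp. For a nontrivial knot with crossing number $c$ and a partition $B$ of $d$, we prove that $N_{B;\,g,Q}=0$ whenever
\[
 g>\frac{cd^2-5d+4}{2}-\min\{n(B),n(B^t)\},\qquad n(B)=\sum_i(i-1)B_i ,
\]
and we find all cases in which the bound is attained. We also compute the top genus, in every color, for closures of positive braids with a full twist. For adequate knots we compute it up to an error linear in $d$. The precise statements are in Section~\ref{sec:results}.

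\section{The Labastida-Mari\~no-Ooguri-Vafa invariants}

\subsection{Colored invariants of links}

We follow the conventions of \cite{LPZ}. The variables $q,t$ of \cite{LP1,LP2} are written $q=v^{-2}$ and $t=a^{-2}$, and $z=v-v^{-1}$. Let $R=\Q(v)[a^{\pm1}]$. The framed HOMFLY invariant $\langle D\rangle\in R$ of a diagram satisfies $\langle D_+\rangle-\langle D_-\rangle=z\langle D_0\rangle$. A positive curl contributes a factor $a$, and a trivial circle contributes $\delta=(a-a^{-1})/z$.

Let $H_n$ be the Hecke algebra over $\Q(v)$. It has generators $T_i$ with $T_i-T_i^{-1}=z$, and a basis of positive permutation braids $T_\pi$, $\pi\in S_n$. We use the following standard facts \cite{MT,AM,LZ}.
\begin{itemize}
\item $H_n\otimes R$ is the skein algebra of tangles with $n$ inputs at the bottom and $n$ outputs at the top.
\item $H_n$ is split semisimple, with primitive central idempotents $e_\nu$ and characters $\zeta_\nu$ for $\nu\vdash n$. Restriction to $H_k\otimes H_{n-k}$ follows the Littlewood-Richardson rule.
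\item The full twist $\Omega_n$ acts on $e_\nu$ by $v^{\kappa_\nu}$, where $\kappa_\nu=\sum_{(i,j)\in\nu}2(j-i)$.
\item The closure of $X\in H_n\otimes R$ has the value
\begin{equation}\label{eq:closure}
 \langle\widehat X\rangle=\sum_{\nu\vdash n}\zeta_\nu(X)\,U_\nu,\qquad
 U_\nu=\prod_{(i,j)\in\nu}\frac{av^{j-i}-a^{-1}v^{i-j}}{v^{h(i,j)}-v^{-h(i,j)}},
\end{equation}
where $h(i,j)$ is the hook length.
\end{itemize}

Let $D$ be a diagram of an oriented link $\cL$ with components $\cK_1,\dots,\cK_L$, and let $w_\alpha$ be the writhe of $\cK_\alpha$. Let $\vec A=(A^1,\dots,A^L)$ be partitions of sizes $d_\alpha$. Form $D_{\vec A}$ by replacing $\cK_\alpha$ with $d_\alpha$ blackboard parallel strands carrying $e_{A^\alpha}$. The quantum group invariant of $\cL$ is
\begin{equation}\label{eq:W}
 W_{\vec A}=\langle D_{\vec A}\rangle\prod_{\alpha}
 \frac{\big(a^{d_\alpha}v^{\kappa_{A^\alpha}}\big)^{-w_\alpha}}{\chi_{A^\alpha}(1)},
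\end{equation}
where $\chi_A$ is the character of the symmetric group.

\subsection{The LMOV theorem}

Write $s_{\vec A}(x)=\prod_\alpha s_{A^\alpha}(x^\alpha)$ for products of Schur functions. Define $f_{\vec A}$ and $P_{\vec B}$ by
\begin{gather*}
 \log\sum_{\vec A}W_{\vec A}\,s_{\vec A}(x)=\sum_{k\ge1}\sum_{\vec A\ne0}\frac1k f_{\vec A}(v^k,a^k)\,s_{\vec A}(x^k),\\
 f_{\vec A}=\sum_{|B^\alpha|=|A^\alpha|}P_{\vec B}\prod_\alpha M_{A^\alpha B^\alpha},\qquad
 M_{AB}=\sum_\mu\frac{\chi_A(\mu)\chi_B(\mu)}{\mathfrak z_\mu}\prod_j(v^{\mu_j}-v^{-\mu_j}).
\end{gather*}

\begin{lmov}[\cite{LP1,LP2,LPZ}]
For every link and every $\vec B\neq0$,
\[
 P_{\vec B}=\sum_{g\ge0}\sum_{Q\in\Z/2}N_{\vec B;\,g,Q}\,z^{2g-2}t^Q,
\]
where the $N_{\vec B;\,g,Q}$ are integers and all but finitely many are zero.
\end{lmov}

The \emph{top genus} $g(\vec B)$ is the largest $g$ such that $N_{\vec B;\,g,Q}\ne0$ for some $Q$. It is $-\infty$ if $P_{\vec B}=0$.

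Passing to the mirror image $\cK^*$ of a knot inverts $v$ and $a$ in $W_A$, and $M_{AB}(v^{-1})=(-1)^{|B|}M_{AB^t}(v)$. Hence
\begin{equation}\label{eq:mirror}
 N_{B;\,g,Q}(\cK^*)=(-1)^{|B|}N_{B^t;\,g,-Q}(\cK).
\end{equation}

\subsection{Notation}

For partitions $\lambda$ and $\mu$ put
\begin{gather*}
 \lambda\cdot\mu=\sum_i\lambda_i\mu_i,\qquad \theta(\lambda)=\lambda\cdot\lambda,\qquad
 \Delta(\lambda)=|\lambda|^2-\theta(\lambda),\\
 n(\lambda)=\sum_i(i-1)\lambda_i,\qquad \phi(\lambda)=\sum_{(i,j)\in\lambda}\big(2\min(i,j)-1\big).
\end{gather*}
Then $\theta(\lambda^t)=|\lambda|+2n(\lambda)$, $\kappa_\lambda=\theta(\lambda)-\theta(\lambda^t)$ and $\phi(\lambda)\ge|\lambda|$. If $\lambda\vdash d$ is not a single row, then $\Delta(\lambda)\ge2(d-1)$.

Let $c_{\alpha\beta}$ be the number of crossings of $\cK_\alpha$ with $\cK_\beta$ in $D$, and put
\[
 c(\vec d)=\sum_{\alpha\le\beta}c_{\alpha\beta}d_\alpha d_\beta,\qquad
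 k_\alpha=2c_{\alpha\alpha}d_\alpha+\sum_{\beta\ne\alpha}c_{\alpha\beta}d_\beta .
\]
A crossing $\xi$ has \emph{row type} if it is a positive crossing of two different components or a negative self-crossing. Otherwise it has \emph{column type}. We write $\lambda^\xi=\lambda$ in the first case and $\lambda^\xi=\lambda^t$ in the second.

A \emph{coherent arc} is an embedded arc in $S^2$, transverse to $D$ and missing the crossings, which $D$ always crosses from the same side. Its number of intersections with $\cK_\alpha$ is denoted by $m_\alpha$. A closed braid has a coherent arc meeting all of its strands. Next to any crossing there is a coherent arc meeting the two incoming strands.

For a knot diagram, $c_\pm$ are the numbers of positive and negative crossings, $c=c_++c_-$, $w=c_+-c_-$, and $s(D)$ is the number of Seifert circles.

\subsection{Main results}\label{sec:results}

A component with empty color can be deleted, so we assume $d_\alpha=|B^\alpha|\ge1$. If $k_\alpha\ge2d_\alpha$, let $n_\alpha$ be the minimum of $n\big((B^\alpha)^\xi\big)$ over the crossings $\xi$ on $\cK_\alpha$. Otherwise let $n_\alpha=0$.

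\begin{Theorem}\label{thm:links}
Let $D$ be any link diagram with a coherent arc.
\begin{itemize}
\item[(i)] For every color $\vec B$,
\[
 2g(\vec B)-2\le c(\vec d)-\sum_\alpha(m_\alpha+1)d_\alpha-2\sum_\alpha n_\alpha .
\]
\item[(ii)] Let $D$ be the closure of a positive pure braid on $L\ge2$ strands in which every generator occurs, and take $m_\alpha=1$. Then equality holds for every $\vec B$ such that $k_\alpha>2d_\alpha$ for all $\alpha$.
\item[(iii)] Suppose $N_{\vec B;\,g,Q}\ne0$. If $D$ is a closed braid with $m_\alpha$ strands on $\cK_\alpha$, then $|2Q-\sum w_\alpha d_\alpha|\le\sum m_\alpha d_\alpha$. If $D$ is a knot diagram, then $|2Q-wd|\le s(D)\,d$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:knots}
Let $\cK$ be a nontrivial knot with crossing number $c$. For every $B\vdash d$,
\[
 g(B)\le\frac{cd^2-5d+4}{2}-\min\{n(B),n(B^t)\}.
\]
Equality holds if and only if either $\cK=T(2,c)$ and $n(B^t)\le n(B)$, or $\cK=T(2,-c)$ and $n(B)\le n(B^t)$.
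\end{Theorem}

\begin{Theorem}\label{thm:adequate}
Let $D$ be a knot diagram with $c\ge3$ crossings. For $B\vdash d$ put
\[
 G(B)=1+\frac{(c-3)d}{2}+\max\Big\{c_+\binom d2-n(B^t),\ c_-\binom d2-n(B)\Big\}.
\]
Then $g(B)\le G(B)$. If $D$ is adequate, for instance reduced alternating, then also $g(B)\ge G(B)-\frac32cd$. In particular $P_B\neq0$ for every $B$ in this case.
\end{Theorem}

\begin{Theorem}\label{thm:twist}
Let the knot $\cK$ be the closure of a braid $\Omega_m\beta$ with $c$ crossings, where $m\ge2$ and $\beta$ is a positive braid. Let $B\vdash d$ and $r=\min(m,d)$. Then
\begin{gather*}
 2g(B)=cd^2-(rm+1)d+2+\frac{r^3-r}{3}-2n(B^t),\\
 \sum_QN_{B;\,g(B),Q}\,t^Q=\pm\,t^{(cd-r(m-d))/2}\,(t^{1/2}-t^{-1/2})^r .
\end{gather*}
\end{Theorem}

Theorem~\ref{thm:twist} covers all nontrivial positive torus knots, algebraic knots and Lorenz knots \cite{BW,KM}. For the positive trefoil and $B=(1,1,1),(2,1),(3)$ it gives $g(B)=8,7,5$.

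\section{Proofs}

For $F\in\Q(v)$, let $\deg F$ be the degree of the numerator minus the degree of the denominator, with $\deg0=-\infty$. For $F\in R$, let $\deg F$ be the largest degree of a coefficient of a power of $a$. By the LMOV theorem,
\[
 \deg P_{\vec B}=2g(\vec B)-2 .
\]
We first bound $\deg W_{\vec A}$, and then follow the bound through the plethystic logarithm and the matrix $M^{-1}$.

We will often use the following inequalities. Suppose $s_\nu$ occurs in $s_\lambda s_\mu$. Then $\lambda\cup\mu\le\nu\le\lambda+\mu$ in the dominance order \cite[I.9]{Mac}. By summation by parts, the dot product is increasing in each argument for this order. Therefore
\begin{equation}\label{eq:LR}
 \theta(\lambda)+\theta(\mu)\le\theta(\nu)\le\theta(\lambda)+\theta(\mu)+2\lambda\cdot\mu .
\end{equation}
If also $s_{\nu'}$ occurs in $s_{\lambda'}s_{\mu'}$, the rearrangement inequality gives
\begin{equation}\label{eq:super}
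 \nu\cdot\nu'\ge(\lambda\cup\mu)\cdot(\lambda'\cup\mu')\ge\lambda\cdot\lambda'+\mu\cdot\mu' .
\end{equation}
Both statements remain true when all partitions are transposed.

\subsection{A norm on the Hecke algebra}

For $X\in H_n\otimes R$ write $XT_\pi=\sum_\sigma X_{\sigma,\pi}T_\sigma$. We call the $X_{\sigma,\pi}$ the \emph{entries} of $X$, and define
\[
 \|X\|=\max_{\sigma,\pi}\deg X_{\sigma,\pi}.
\]
Clearly $\|XY\|\le\|X\|+\|Y\|$ and $\|X+Y\|\le\max\{\|X\|,\|Y\|\}$. We write $X\equiv Y$ if $\|X-Y\|<0$.

We have $T_iT_\pi=T_{\pi'}$ or $T_{\pi'}+zT_\pi$, where $\pi'=(i,i+1)\pi$, according as $\pi'$ is longer or shorter than $\pi$. So the matrix of $T_i$ is symmetric, and the anti-involution $T_\pi^*=T_{\pi^{-1}}$ is transposition of matrices. For $X\in H_n$ the trace of $X^*X$ is the sum of the squares of the entries of $X$, whose leading terms cannot cancel. Hence
\begin{equation}\label{eq:cstar}
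 \|X^*X\|=2\|X\|\qquad(X\in H_n).
\end{equation}
Thus a nonzero self-adjoint idempotent has norm $0$. This applies to $e_\nu$: the element $e_\nu^*$ is a primitive central idempotent with $e_\nu^*e_\nu\ne0$, so it equals $e_\nu$.

\begin{lemma}\label{lem:trace}
For $X\in H_n\otimes R$ we have $\deg\big(\zeta_\nu(X)U_\nu\big)\le\|Xe_\nu\|-\phi(\nu)$. In particular $\deg\langle\widehat X\rangle\le\|X\|-n$.
\end{lemma}

\begin{proof}
The trace of the matrix of $Xe_\nu$ is $\chi_\nu(1)\zeta_\nu(X)$. The hook lengths of $\nu$ add up to $\sum_{(i,j)\in\nu}(i+j-1)$. So \eqref{eq:closure} gives $\deg U_\nu=\sum\big(|i-j|-(i+j-1)\big)=-\phi(\nu)$.
\end{proof}

\begin{lemma}\label{lem:crossing}
Let $b^\pm$ be the braid in which a cable of $|\lambda|$ strands crosses a cable of $|\mu|$ strands positively or negatively, and let $X^\pm=b^\pm(e_\lambda\otimes e_\mu)$. If $s_\nu$ occurs in $s_\lambda s_\mu$, then
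\[
 \|X^\pm e_\nu\|=\pm\tfrac12(\kappa_\nu-\kappa_\lambda-\kappa_\mu),
\]
and otherwise $X^\pm e_\nu=0$. Moreover $\|X^+\|\le\lambda\cdot\mu$ and $\|X^-\|\le\lambda^t\cdot\mu^t$.
\end{lemma}

\begin{proof}
We have $(b^\pm)^*b^\pm=\big(\Omega_{|\lambda|+|\mu|}(\Omega_{|\lambda|}\otimes\Omega_{|\mu|})^{-1}\big)^{\pm1}$. Therefore
\[
 (X^\pm e_\nu)^*(X^\pm e_\nu)=v^{\pm(\kappa_\nu-\kappa_\lambda-\kappa_\mu)}\,e_\nu(e_\lambda\otimes e_\mu).
\]
The last factor is a self-adjoint idempotent, which is nonzero exactly when $s_\nu$ occurs in $s_\lambda s_\mu$. Now use \eqref{eq:cstar}. Finally, \eqref{eq:LR} and its transpose give
$-2\lambda^t\cdot\mu^t\le\kappa_\nu-\kappa_\lambda-\kappa_\mu\le2\lambda\cdot\mu$.
\end{proof}

A \emph{box diagram} is an oriented tangle diagram with $n$ inputs at the bottom and $n$ outputs at the top, which has no crossings but contains finitely many boxes. The $l$-th box has $n_l$ inputs on one side and $n_l$ outputs on the opposite side, and carries an element $X_l\in H_{n_l}$. The arcs joining the boxes may turn in any direction and may form closed curves. Such a diagram represents an element $\Gamma\in H_n\otimes R$.

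The next lemma is the main step. Its proof adapts the classical method of descending diagrams \cite{LiM,Mo} to boxes.

\begin{lemma}\label{lem:planar}
Every entry of a box diagram $\Gamma$ is a finite sum of terms
\[
 a^k\delta^{p}\prod_l(X_l)_{\sigma_l,\pi_l},
\]
where $k\in\Z$, and $p$ is the number of closed curves obtained when the $l$-th box is replaced by the permutation $\sigma_l\pi_l^{-1}$. In particular
\[
 \|\Gamma\|\le\sum_l\|X_l\| .
\]
\end{lemma}

\begin{proof}
Products of tangles are read from right to left as one moves upward. In $T_\pi$ the strand from input $j$ ends at output $\pi(j)$, and it passes over the strand from input $j'>j$ if the two cross. So in $T_\sigma T_\pi^{-1}$ the strands lie in separate layers: the strand from $\pi(1)$ to $\sigma(1)$ is on top, the strand from $\pi(2)$ to $\sigma(2)$ is next, and so on.

Let $C_j=T_{j-1}\cdots T_1\in H_h$ be the braid which carries the first strand over the others to position $j$, and let $\gamma_j$ be its permutation. Every element of $S_h$ is uniquely $\gamma_j\pi$ with $\pi\in S_1\times S_{h-1}$, and $T_{\gamma_j\pi}=C_jT_\pi$. So for $X\in H_h$ and any input $i$ there are unique $X^{ji}\in H_{h-1}$ with
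\begin{equation}\label{eq:peel}
 X=\sum_{j=1}^hC_j\,(1\otimes X^{ji})\,C_i^{-1},\qquad
 (X^{ji})_{\sigma,\pi}=X_{\gamma_j\sigma,\gamma_i\pi}.
\end{equation}
The $j$-th term is a box with $h-1$ strands, together with a strand which runs from input $i$ to output $j$ over everything else. The entries of the smaller box are entries of $X$.

Fix $\pi\in S_n$. Walk along $\Gamma$ from the input $\pi(1)$. Whenever the walk reaches an input $i$ of a box, expand that box by \eqref{eq:peel}, and in each term continue along the new overpassing strand. When the walk leaves $\Gamma$, start again from $\pi(2)$, and so on. After $\pi(n)$, choose a point on an arc not yet visited and walk until returning to it. Repeat this until every arc has been visited. The process ends, because each expansion makes a box smaller.

At the end the $l$-th box has become a scalar. By \eqref{eq:peel} this scalar is an entry $(X_l)_{\sigma_l,\pi_l}$, and the strands which replace the box realize the permutation $\sigma_l\pi_l^{-1}$. Each crossing was created when the walk passed over a strand not yet visited. So the final tangle is descending: its components are unknotted and lie in separate layers, in the order of the walk. It therefore equals $a^k\delta^pT_\sigma T_\pi^{-1}$ for some $k$ and $\sigma$, where $p$ is its number of closed components. Multiplying on the right by $T_\pi$ gives the first assertion. The second follows since $\deg a=0$ and $\deg\delta=-1$.
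\end{proof}

\subsection{Degrees of the colored and reformulated invariants}

If the crossing $\xi$ involves $\cK_\alpha$ and $\cK_\beta$, put $E_\xi(\vec A)=(A^\alpha)^\xi\cdot(A^\beta)^\xi$, and let $E(\vec A)=\sum_\xi E_\xi(\vec A)$. For a knot diagram,
\[
 E(A)=c_+\theta(A^t)+c_-\theta(A).
\]

A \emph{proper decomposition} of $\vec A$ is a list of at least two nonzero colors such that $s_{\vec A}$ occurs in the product of their Schur functions. By \eqref{eq:super}, the values of $E$ on the members of a proper decomposition add up to at most $E(\vec A)$. A row decomposes only into rows, and a column only into columns.

\begin{lemma}\label{lem:log}
The difference $f_{\vec A}-W_{\vec A}$ is a $\Q$-linear combination of products $\prod_jW_{\vec A_j}(v^k,a^k)$ such that the $\vec A_j$, each repeated $k$ times, form a proper decomposition of $\vec A$.
\end{lemma}

\begin{proof}
By M\"obius inversion,
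\[
 \sum_{\vec A}f_{\vec A}\,s_{\vec A}(x)=\sum_{k,l\ge1}\frac{\mu(k)(-1)^{l-1}}{kl}
 \Big(\sum_{\vec A\ne0}W_{\vec A}(v^k,a^k)\,s_{\vec A}(x^k)\Big)^l .
\]
It remains to see that every Schur constituent of $s_\lambda(x^k)$ occurs in $s_\lambda^k$. Both are linear combinations of the Schur positive plethysms $s_\eta[s_\lambda]$, $\eta\vdash k$. In $s_\lambda^k$ all of these have positive coefficients.
\end{proof}

\begin{proposition}\label{prop:general}
For any diagram and any coherent arc, both $\deg W_{\vec A}$ and $\deg f_{\vec A}$ are at most $E(\vec A)-\sum_\alpha m_\alpha d_\alpha$.
\end{proposition}

\begin{proof}
In $D_{\vec A}$ the idempotents can be duplicated and slid along their cables. So we may replace each cabled crossing by a box carrying the element $X^\pm$ of Lemma~\ref{lem:crossing}. A component without crossings keeps one idempotent, which has norm $0$. Cut the sphere along the coherent arc. This presents $D_{\vec A}$ as the closure of a box diagram with $\sum m_\alpha d_\alpha$ inputs. By Lemmas~\ref{lem:trace}, \ref{lem:crossing} and~\ref{lem:planar},
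\[
 \deg\langle D_{\vec A}\rangle\le\sum_{\xi\text{ positive}}A^\alpha\cdot A^\beta
 +\sum_{\xi\text{ negative}}(A^\alpha)^t\cdot(A^\beta)^t-\sum_\alpha m_\alpha d_\alpha .
\]
The framing factor in \eqref{eq:W} subtracts $\kappa_{A^\alpha}$ at each positive self-crossing of $\cK_\alpha$, and adds it at each negative one. Since $\kappa_A=\theta(A)-\theta(A^t)$, this gives the bound for $W_{\vec A}$. The bound for $f_{\vec A}$ follows from Lemma~\ref{lem:log} and \eqref{eq:super}.
\end{proof}

For a knot diagram with at least one crossing we may take $m_1=2$, so that
\begin{equation}\label{eq:knotgeneral}
 \deg f_A\le E(A)-2d .
\end{equation}
For rows and columns we need a better estimate. Recall that
\begin{equation}\label{eq:symmetrizers}
 e_{(d)}=\frac{\sum_\pi v^{\ell(\pi)}T_\pi}{\sum_\pi v^{2\ell(\pi)}},\qquad
 e_{(1^d)}=\frac{\sum_\pi(-v)^{-\ell(\pi)}T_\pi}{\sum_\pi v^{-2\ell(\pi)}},
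\end{equation}
where $\ell(\pi)$ is the length of $\pi$.

\begin{proposition}\label{prop:column}
Let $D$ be a knot diagram. If $c_+\ge1$ and $A=(1^d)$, then
\[
 \deg f_A\le E(A)-4d+2 .
\]
The inequality is strict if $c_-=0$ and $s(D)\ge3$. The same holds for $A=(d)$ with $c_+$ and $c_-$ exchanged.
\end{proposition}

\begin{proof}
Let $e=e_{(1^d)}$ and $X=b^+(e\otimes e)$. Cut $D_A$ just below a positive crossing. Then $D_A$ is the closure of $\Gamma X$, where $\Gamma$ is a box diagram containing the other crossings. By Lemmas~\ref{lem:crossing} and~\ref{lem:planar},
\begin{equation}\label{eq:Gamma}
 \|\Gamma\|\le(c_+-1)d+c_-d^2 .
\end{equation}
The constituents of $s_A^2$ are $\nu_i=(2^{d-i},1^{2i})$ for $0\le i\le d$, each with multiplicity one. We have $\|Xe_{\nu_i}\|=d-i-i^2$ and $\phi(\nu_i)\ge4d-2i-2$. Since $i-i^2\le0$, Lemma~\ref{lem:trace} gives
\[
 \deg\langle D_A\rangle\le\|\Gamma\|+d-4d+2 .
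\]
The framing factor has degree $w(d^2-d)$. Hence $\deg W_A\le c_+d^2+c_-d-4d+2$, which equals $E(A)-4d+2$.

Now apply this bound to the members of a decomposition of $A$ into $l\ge2$ columns. The sum of the bounds is at most
\[
 E(A)-4d+2-c_+l(l-1)+2(l-1).
\]
This is at most $E(A)-4d+2$, and strictly less if $c_+\ge2$. Lemma~\ref{lem:log} now gives the bound for $f_A$.

Suppose $c_-=0$ and $s(D)\ge3$, so that $c_+\ge2$. It suffices to show that \eqref{eq:Gamma} is strict. The braid $b^+$ commutes with $e\otimes e$, and the idempotent $p_i=e_{\nu_i}(e\otimes e)$ has rank one in the representation $\nu_i$. By the proof of Lemma~\ref{lem:crossing}, $X=\sum_i\pm v^{d-i-i^2}p_i$. Thus $v^{-d}X\equiv\pm p_0$.

By \eqref{eq:symmetrizers} the entries of $X$ lie in $\Z((v^{-1}))$. So the value at $v=\infty$ of the matrix of $p_0$ is a symmetric idempotent matrix with integer entries. Each diagonal entry of such a matrix is the sum of the squares in its row, which forces the matrix to be diagonal. Hence every off-diagonal entry of $X$ has degree less than $d$.

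Consider a term in Lemma~\ref{lem:planar} for $\Gamma$. If it contains an off-diagonal entry, its degree is less than $(c-1)d$. Otherwise every box is replaced by the identity permutation. Then the closed curves are the parallels of the Seifert circles missing the cut. So $p=(s(D)-2)d>0$, and again the degree is less than $(c-1)d$.

For $A=(d)$, cut at a negative crossing and transpose all partitions. This changes the sign of $\kappa$ and preserves $\phi$, so the argument is unchanged.
\end{proof}

We next estimate the inverse of $M$. Let $u=(v^{-1},v^{-3},v^{-5},\dots)$. Its $k$-th power sum is $(v^k-v^{-k})^{-1}$. By orthogonality of characters,
\begin{equation}\label{eq:inverse}
 P_{\vec B}=\sum_{\vec A}f_{\vec A}\prod_\alpha(M^{-1})_{A^\alpha B^\alpha},\qquad
 (M^{-1})_{AB}=\sum_C\gamma_{ABC}\,s_C(u),
\end{equation}
where $\gamma_{ABC}$ is the Kronecker coefficient. For $C\vdash d$ the leading term of $s_C(u)$ is $v^{-d-2n(C)}$. In particular $\deg(M^{-1})_{AB}\le-d$. We also have
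\begin{equation}\label{eq:extreme}
 (M^{-1})_{(d)B}=s_B(u),\qquad(M^{-1})_{(1^d)B}=s_{B^t}(u).
\end{equation}

\begin{lemma}\label{lem:kronecker}
For $A,B\vdash d$,
\[
 \deg(M^{-1})_{AB}\le-d+\min\{\Delta(A)-2n(B),\ \Delta(A^t)-2n(B^t)\}.
\]
\end{lemma}

\begin{proof}
Suppose $\gamma_{ABC}\ne0$. The representation $A$ occurs in the permutation representation on the cosets of $\prod_iS_{A_i}$. So the restrictions of $B$ and $C$ to this subgroup have a common constituent. That is, there are $\mu^i\vdash A_i$ such that both $s_B$ and $s_C$ occur in $\prod_is_{\mu^i}$. Applying the transpose of \eqref{eq:LR} repeatedly, and using $\lambda\cdot\mu\le|\lambda||\mu|$, we get
\[
 \theta(B^t)\le\sum_i\theta\big((\mu^i)^t\big)+2\sum_{i<j}A_iA_j\le\theta(C^t)+\Delta(A).
\]
Thus $2n(C)\ge2n(B)-\Delta(A)$, which gives the first bound. The second follows from $\gamma_{ABC}=\gamma_{A^tB^tC}$.
\end{proof}

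\subsection{Vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:links}(i) and (iii)]
For $\lambda\vdash d_\alpha$ and $\mu\vdash d_\beta$ we have
$\lambda\cdot\mu\le\frac{d_\beta}{2d_\alpha}\theta(\lambda)+\frac{d_\alpha}{2d_\beta}\theta(\mu)$. Equivalently,
\[
 \lambda\cdot\mu\le d_\alpha d_\beta-\frac{d_\beta}{2d_\alpha}\Delta(\lambda)-\frac{d_\alpha}{2d_\beta}\Delta(\mu).
\]
Let $\Delta_\alpha$ be the minimum of $\Delta\big((A^\alpha)^\xi\big)$ over the crossings $\xi$ on $\cK_\alpha$, or $0$ if there are none. Summing over all crossings gives
\begin{equation}\label{eq:loss}
 E(\vec A)\le c(\vec d)-\sum_\alpha\frac{k_\alpha}{2d_\alpha}\Delta_\alpha .
\end{equation}
If $k_\alpha\ge2d_\alpha$, Lemma~\ref{lem:kronecker} gives $\deg(M^{-1})_{A^\alpha B^\alpha}\le\Delta_\alpha-d_\alpha-2n_\alpha$. Otherwise we use $\deg(M^{-1})_{A^\alpha B^\alpha}\le-d_\alpha$. Together with Proposition~\ref{prop:general} and \eqref{eq:loss}, this bounds each term of \eqref{eq:inverse} as claimed in (i).

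For (iii) we use the Morton-Franks-Williams inequality \cite{Mo,FW}: if a diagram $D'$ has $s$ Seifert circles, the exponents of $a$ in $\langle D'\rangle$ lie in $[-s,s]$. Now $D_{\vec A}$ is a $\Q(v)$-linear combination of diagrams with $\sum m_\alpha d_\alpha$ Seifert circles in the braid case, and $s(D)d$ in the knot case. So the exponents of $t$ in $W_{\vec A}$ lie in the stated range. The endpoints of this range are linear in $\vec d$. By Lemma~\ref{lem:log} and \eqref{eq:inverse}, the same range holds for $f_{\vec A}$ and $P_{\vec B}$.
\end{proof}

\begin{remark}
Part (i) holds in every framing $\vec\tau$, with the invariants of \cite{LPZ}. There $W_{\vec A}$ is multiplied by $\pm v^{\sum\tau_\alpha\kappa_{A^\alpha}}$. After adding curls, we may assume that $\cK_\alpha$ has at least $|\tau_\alpha|$ self-crossings of the same sign as $\tau_\alpha$. Reverse the type of $|\tau_\alpha|$ of them. Then Proposition~\ref{prop:general} and the proof above apply unchanged.
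\end{remark}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:knots}]
Take a diagram $D$ with $c\ge3$ crossings, and put $n_0=\min\{n(B),n(B^t)\}$. We must show that each term of \eqref{eq:inverse} has degree at most
\[
 \Theta=cd^2-5d+2-2n_0 .
\]
For use below, we also show that $\deg P_B=\Theta$ forces $s(D)=2$.

If $d=1$, Morton's inequality \cite{Mo} gives $2g(B)\le c-s(D)+1$. Both claims follow, since $s(D)\ge2$.

Let $d\ge2$. By \eqref{eq:knotgeneral} and Lemma~\ref{lem:kronecker}, the term of $A$ has degree at most
\begin{equation}\label{eq:term}
 \Theta+2(d-1)-c_+\Delta(A^t)-c_-\Delta(A)+\min\{\Delta(A),\Delta(A^t)\}.
\end{equation}
If $A$ is neither a row nor a column, the minimum is at least $2(d-1)$. Then \eqref{eq:term} is less than $\Theta$, because $c\ge3$.

Let $A=(1^d)$, so that $\Delta(A^t)=0$ and $\Delta(A)\ge2(d-1)$. If $c_+=0$, then \eqref{eq:term} is again less than $\Theta$. If $c_+\ge1$, Proposition~\ref{prop:column} removes the summand $2(d-1)$ from \eqref{eq:term}. So the degree is at most $\Theta$, and it is less than $\Theta$ unless $c_-=0$ and $s(D)=2$. The case $A=(d)$ is symmetric.
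\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:adequate}]
Let $o(A)=\binom d2-n(A)-n(A^t)$. This is the number of pairs of boxes of $A$ lying in different rows and different columns. By \eqref{eq:knotgeneral} and the second bound in Lemma~\ref{lem:kronecker}, the term of $A$ in \eqref{eq:inverse} has degree at most
\[
 c_+d(d-1)+(c-3)d-2n(B^t)-2\big[(c_+-1)\,o(A)+(c_+-c_--1)\,n(A^t)\big].
\]
This is at most $2G(B)-2$ as soon as the bracket is nonnegative, which is the case if $c_+>c_-$.

Suppose $c_+=c_-$, so that $c_+\ge2$, and suppose $A^t_1\ge A_1$. Counting pairs of boxes column by column gives
\[
 o(A)-n(A^t)=\sum_{k=2}^{A_1}A^t_k\sum_{j<k}(A^t_j-2).
\]
Each inner sum is at least $A_1^t-k\ge0$. So the bracket is again nonnegative.

The remaining cases are $c_->c_+$, and $c_+=c_-$ with $A_1>A_1^t$. They follow in the same way from the first bound in Lemma~\ref{lem:kronecker}.
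\end{proof}

\subsection{Non-vanishing}

In each case we show that one term of \eqref{eq:inverse} has larger degree than all the others.

\begin{proof}[Proof of Theorem~\ref{thm:links}(ii)]
All crossings have row type. Let $\vec A_0=((d_1),\dots,(d_L))$ and $n=\sum d_\alpha$. Let $X\in H_n$ be the cabled braid, multiplied by $\bigotimes_\alpha e_{(d_\alpha)}$. The cabled braid has $c(\vec d)$ crossings.

At $v=\infty$, the matrix of $v^{-1}T_i$ is the diagonal projection $\Pi_i$ onto the span of those $T_\pi$ for which $(i,i+1)\pi$ is shorter than $\pi$. By \eqref{eq:symmetrizers}, the symmetrizer on a set of consecutive strands reduces to the product of the corresponding $\Pi_i$. Every index $i$ occurs either in the cabled braid or in a symmetrizer, since the braid is not split. Hence $v^{-c(\vec d)}X\equiv\prod_i\Pi_i\equiv e_{(n)}$. As $\deg U_{(n)}=-n$, Lemma~\ref{lem:trace} gives
\[
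 \deg W_{\vec A_0}=c(\vec d)-n .
\]

Consider a proper decomposition of $\vec A_0$, with sizes $\vec d_j$. The graph of components joined by crossings is connected, so $\sum_jc(\vec d_j)<c(\vec d)$. By Proposition~\ref{prop:general} and Lemma~\ref{lem:log}, $\deg f_{\vec A_0}=c(\vec d)-n$. By \eqref{eq:extreme}, the term of $\vec A_0$ in \eqref{eq:inverse} has exactly the degree given in (i). For any other $\vec A$, some $\Delta_\alpha$ is positive. Since $k_\alpha>2d_\alpha$, \eqref{eq:loss} shows that its term has smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $A=(1^d)$ and $e=e_A$. Let $X\in H_{md}$ be the cabled braid, multiplied by $e^{\otimes m}$. Then $Xe_\nu=0$ unless $\nu$ has at most $m$ columns. Let $\rho=(m^d)$ be the rectangle with $d$ rows and $m$ columns.

The cable of $\Omega_m$ is $\Omega_{md}(\Omega_d^{\otimes m})^{-1}$, and $\kappa_\rho-m\kappa_A=m(m-1)d$. Each of the $c-m(m-1)$ crossings of $\beta$ gives a box of norm at most $d$. Hence
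\begin{equation}\label{eq:nu}
 \|Xe_\nu\|\le cd+\kappa_\nu-\kappa_\rho .
\end{equation}
We have $\kappa_\nu-\phi(\nu)=\sum_{(i,j)\in\nu}\big(2(j-i)-2\min(i,j)+1\big)$. The summand is weakly increasing in $j$ and strictly decreasing in $i$. A partition $\nu\ne\rho$ with at most $m$ columns is obtained from $\rho$ by moving boxes downward and to the left. So $\kappa_\nu-\phi(\nu)<\kappa_\rho-\phi(\rho)$. By \eqref{eq:nu} and Lemma~\ref{lem:trace}, every $\nu\ne\rho$ contributes degree less than $cd-\phi(\rho)$ to $\langle\widehat X\rangle$.

In the representation $\rho$, the image of $e^{\otimes m}$ is a line. On this line two adjacent cables can only lie in the component $(2^d)$, because $\rho$ has $d$ rows. So each cabled crossing acts by $\pm v^d$, as in the proof of Proposition~\ref{prop:column}. Thus $\zeta_\rho(X)=\pm v^{cd}$. Including the framing factor, we find
\begin{equation}\label{eq:leading}
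 W_A=\pm\,a^{-cd}v^{cd^2}U_\rho+\big(\text{terms of degree less than }cd^2-\phi(\rho)\big).
\end{equation}

Next we compare with the other contributions to $P_B$, which exist only if $d\ge2$. The first row of $\rho$ contributes $m$ to $\phi(\rho)$, and each other row at most $m^2$. Also $c\ge m(m-1)$ and $c\ge3$. Therefore
\begin{equation}\label{eq:gap}
 \phi(\rho)-md\le m(m-1)(d-1)<2(c-1)(d-1).
\end{equation}
Apply Proposition~\ref{prop:general} with $m_1=m$. A proper decomposition of $A$ contributes degree at most $cd^2-2c(d-1)-md$ to $f_A$. By \eqref{eq:gap}, formula \eqref{eq:leading} then holds for $f_A$ as well. For $A'\ne A$, Lemma~\ref{lem:kronecker} shows that the term of $A'$ in \eqref{eq:inverse} has degree at most
\[
 cd^2-(c-1)\Delta\big((A')^t\big)-md-d-2n(B^t).
\]
By \eqref{eq:gap} this is less than $cd^2-\phi(\rho)-d-2n(B^t)$.

So $P_B$ has the same leading term as $\pm a^{-cd}v^{cd^2}U_\rho\,s_{B^t}(u)$. In particular
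\[
 2g(B)-2=cd^2-\phi(\rho)-d-2n(B^t).
\]
A diagonal of $\rho$ with $h$ boxes contributes $h^2$ to $\phi(\rho)$. Summing over the diagonals gives $\phi(\rho)=rmd-(r^3-r)/3$. By \eqref{eq:closure}, the leading coefficient of $U_\rho$ is $\pm a^{r(m-d)}(a-a^{-1})^r$. Both formulas follow.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:knots}]
We have shown that equality forces $s(D)=2$. A knot diagram with two Seifert circles is a closed $2$-braid in $S^2$. Since $D$ has the minimal number of crossings, $\cK=T(2,\pm c)$. For $T(2,c)$, Theorem~\ref{thm:twist} with $m=2$ gives
\[
 g(B)=\frac{cd^2-5d+4}{2}-n(B^t).
\]
By \eqref{eq:mirror}, the same formula with $n(B)$ holds for $T(2,-c)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:adequate}]
We have $0\le n(B)\le\binom d2$. So if $c_->c_+$, the maximum in $G(B)$ is attained by its second entry. By \eqref{eq:mirror} we may therefore assume that $c_-\ge c_+$ and that the second entry attains the maximum. Then $c_-\ge2$.

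Let a bar denote the substitution $a=v^2$, which gives the $\mathfrak{sl}_2$ invariants. Then $\overline W_A=0$ if $A$ has more than two rows, and $\overline W_{(A_1,A_2)}=J_{A_1-A_2}$. Here $J_k$ is the unreduced colored Jones polynomial for the representation of dimension $k+1$. For an adequate diagram it is known \cite[Chapter~5]{Li}, \cite[Section~3]{KT} that
\[
 \deg J_k=c_-k^2+\eta k,\qquad\eta=s_+-w .
\]
Here $s_+\ge1$ is the number of circles obtained by smoothing the positive crossings along the orientation and the negative crossings against it. In our case $\eta>0$.

Thus $\deg\overline W_A\le c_-\theta(A)+\eta|A|$, with equality for rows. By Lemma~\ref{lem:log} and \eqref{eq:LR}, the same bound holds for $\overline f_A$. Equality still holds for rows, since $\theta$ is strictly superadditive on them. By Lemma~\ref{lem:kronecker}, the term of $A$ in $\overline P_B$ has degree at most
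\[
 c_-d^2+(\eta-1)d-2n(B)-(c_--1)\Delta(A).
\]
For $A=(d)$ this is an equality, by \eqref{eq:extreme}. For all other $A$ we have $(c_--1)\Delta(A)>0$. Hence $\deg\overline P_B=c_-d^2+(\eta-1)d-2n(B)$.

Since $\bar t=v^{-4}$, there is a pair $(g,Q)$ with $N_{B;\,g,Q}\ne0$ and $2g-2-4Q\ge\deg\overline P_B$. Theorem~\ref{thm:links}(iii) gives $2Q\ge(w-s(D))d$. On the other hand, $2G(B)-2=c_-d^2+(c_+-3)d-2n(B)$. Subtracting, and using $s(D)\le c+1$, we obtain
\[
 2G(B)-2g\le\big(c_--2-s_++2s(D)\big)d<3cd . \qedhere
\]
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:general} bounds the degree of the colored HOMFLY invariant in all colors, as asked in \cite{Z}. For a knot diagram and one row it gives $\deg W_{(d)}\le c_-d^2+(c_+-2)d$, whereas the bound of \cite{V} is $2c_-d^2+O(d)$ in the variable $v$. For adequate diagrams the coefficient $c_-$ is exact, by the specialization $a=v^2$ used in the last proof.

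Some linear terms remain undetermined. Theorem~\ref{thm:adequate} does not give the exact top genus of a general alternating knot. For even $c$, Theorem~\ref{thm:knots} shows that its bound is not attained, but does not identify the true maximum. The linear term in Theorem~\ref{thm:links} counts the strands on a coherent arc, while Morton's inequality for a single box counts all Seifert circles. The two counts agree for closed braids, and we do not know whether Seifert circles can be used for general diagrams and colors.

Finally, the bounds have the shape of an adjunction formula. They consist of a quadratic term in the degree, a linear term, and a correction $n(B)=\sum_j\binom{B^t_j}{2}$, which is the drop in genus of a curve with ordinary points of multiplicities $B^t_j$. For algebraic knots it would be interesting to find curves which realize the genus and the binomial coefficients of Theorem~\ref{thm:twist}.

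\end{document}
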